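\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\dps}{(-\Delta_p)^s}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[The $C^{sp'}$-conjecture]{The $C^{sp'}$-conjecture in the plane for $s$ near $1$\\ and in every dimension for $p$ near $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Giovagnoli and Jesus conjectured that solutions of the fractional $p$-Poisson equation with bounded source are of class $C^{sp/(p-1)}$. We prove this, with the endpoint exponent, in two regimes: in the plane for every $p\geq2$ and $s$ close to $1$, and in every dimension for $p\geq 2$ close to $2$ and all $s>1-1/p$. In both regimes we also reach the optimal exponent for sources in $L^q$. The planar result rests on a rigidity theorem: for $p>2$, every entire solution of $\Delta_pu=1$ in $\R^2$ with growth $O(|x|^{p'})$ is convex.
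\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the exact interior regularity of weak solutions of
\begin{equation}\label{eq:main}
 \dps u(x):=\operatorname{PV}\int_{\R^d}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{d+sp}}\dd y=f(x)\quad\text{in }B_2\subset\R^d,
\end{equation}
with $f\in L^q(B_2)$. We assume $d\geq2$ and
\begin{equation}\label{eq:range}
 0<s<1,\qquad 1<q\leq\infty,\qquad 2\leq p<\frac{1-d/q}{1-s}.
\end{equation}
In this range Giovagnoli and Jesus \cite{GJ} proved that $\nabla u$ is H\"older continuous, with an exponent strictly below
\[
 \eta_q=\frac{sp-d/q}{p-1}-1\in(0,1),
\]
and that no exponent above $\eta_q$ is possible. Their \emph{$C^{sp'}$-conjecture} asserts that $\eta_\infty=sp'-1$ is attained when $f$ is bounded, where $p'=p/(p-1)$. We say that the \emph{sharp estimate} holds for $(d,s,p,q)$ if there is $C=C(d,s,p,q)$ such that every weak solution of \eqref{eq:main} satisfies
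\begin{equation}\label{eq:sharp}
 \|u\|_{C^{1,\eta_q}(B_1)}\leq C\left(\|u\|_{L^\infty(B_2)}+\Tail_{p-1,sp}(u;2)+\|f\|_{L^q(B_2)}^{1/(p-1)}\right).
\end{equation}

The first theorem covers every $p\geq2$ in the plane.

\begin{theorem}\label{t:plane}
Let $d=2$. For every $p_1>2$ there is $s_0<1$ such that the sharp estimate holds whenever $s,p,q$ satisfy \eqref{eq:range}, $p\leq p_1$ and $s\geq s_0$. In particular, for such $s$ and $p$, solutions with bounded source belong to $C^{sp'}_{\rm loc}$.
\end{theorem}

The second covers every dimension and every admissible $s$.

\begin{theorem}\label{t:near2}
For every $d\geq2$ there is $\eps_d>0$ such that the sharp estimate holds whenever $s,p,q$ satisfy \eqref{eq:range} and $p<2+\eps_d$. In particular, solutions with bounded source belong to $C^{sp'}_{\rm loc}$ for $2\leq p<2+\eps_d$ and all $s\in(1-1/p,1)$.
\end{theorem}

\begin{remark}
The exponent in \eqref{eq:sharp} is optimal by \cite[Remark 1.3]{GJ}. We do not prove the whole conjecture. The theorems say nothing about $p<2$. For $p\geq2+\eps_d$ they leave open the case $d\geq3$, and the case $d=2$ with $s<s_0$. The numbers $s_0$ and $\eps_d$ come from compactness and are not explicit.
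\end{remark}

Theorem \ref{t:plane} depends on the following property of the local equation. It is false for $p=2$, as $x_1^2-x_2^2/2$ shows.

\begin{theorem}\label{t:convex}
Let $p>2$, and let $u$ be a weak solution of $\Delta_pu=1$ in $\R^2$ with $|u(x)|\leq C(1+|x|)^{p'}$. Then $u$ is convex.
\end{theorem}

\medskip
\noindent\textbf{Known literature. }When $sp'<1$, the H\"older exponent $sp'$ was approached in \cite{BLS} and attained in \cite{BT}. Gradient H\"older continuity for the homogeneous equation is due to Giovagnoli, Jesus and Silvestre \cite{GJS} for $2\leq p<2/(1-s)$; see \cite{Z} for the singular case. Sharp gradient integrability for \eqref{eq:main} is studied in \cite{BDLM}. In the range $sp'>1$ the conjecture is left open in \cite{GJ}, and we know of no published case with $p>2$ and $d\geq2$.

The local model is the $C^{p'}$-conjecture for $\Delta_pu\in L^\infty$. Ara\'ujo, Teixeira and Urbano \cite{ATU} proved it in the plane. In higher dimensions it was proved by Lee and Lee \cite{LL} for $p$ near $2$, and by Ma, Wang and Zhu \cite{MWZ1} for large $p$. Theorems \ref{t:plane} and \ref{t:near2} are nonlocal counterparts of the first two of these results. The local proofs exploit a gap: $p$-harmonic functions are strictly more regular than $C^{p'}$. By \cite{MWZ2}, such a gap is equivalent to the local conjecture.

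\medskip
\noindent\textbf{Description of the argument. }A blow-up in the manner of \cite{Si,RS} reduces \eqref{eq:sharp} to a Liouville theorem for entire solutions with growth $|x|^{sp'}$. At exactly this growth the tail diverges. The limit therefore solves the equation only modulo an additive constant, in the spirit of \cite{DSV}. This is why the local gap is not enough. As $s\to1$, such solutions converge to solutions of $\Delta_pu=c$, a class that contains $|x|^{p'}$. Compactness alone yields no contradiction.

We recover the missing information from the constant itself. At each scale $R$ the equation defines an effective source $c(R)$. It is bounded under the critical growth, and it obeys an exact identity: $Rc'(R)$ is a multiple of the spherical mean of $|u|^{p-2}u$, suitably rescaled. If this mean has the sign of $c(R)$, then $|c(R)|$ increases without bound, which is a contradiction.

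In the plane, the sign comes from Theorem \ref{t:convex}. To prove that theorem, we match $u$ to second order at each saddle point of its graph with a homogeneous solution defined on a sector. The amplitude of the matching solution satisfies a strong maximum principle, and a computation of periods excludes the extremal case. Comparison with an osculating family of exact solutions is an idea from surface theory, see \cite{GM}, and homogeneous $p$-harmonic functions on sectors are classical, see \cite{Ar}.

For $p$ near $2$, the delicate limit is $(s,p)\to(1,2)$, where every quadratic polynomial is a possible profile. The function $c(R)$ controls the trace of its Hessian. The trace-free part is controlled by a first variation in $p$, an idea we take from \cite{LL}.

\section{Preliminaries}\label{s:prelim}

Weak solutions are understood as in \cite[Definition 2.2]{GJ}, and
$\Tail_{p-1,sp}(u;2)^{p-1}=\int_{B_2^c}|u|^{p-1}|y|^{-d-sp}\dd y$. We use the following known results.

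\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} Under \eqref{eq:range}, bounded weak solutions of \eqref{eq:main} are locally Lipschitz in $B_2$ \cite[Theorem 1.1]{GJ}.
\item\label{R2} Let $d=2$ and $p>2$. If $\Delta_pu=f$ in $B_1$, then $\|u\|_{C^{1,1/(p-1)}(B_{1/2})}\leq C(\|u\|_\infty+\|f\|_\infty^{1/(p-1)})$. If $f=0$, the same estimate holds with some exponent larger than $1/(p-1)$ \cite[Theorem 1 and Proposition 2]{ATU}.
\item\label{R3} Let $L$ be a nondegenerate symmetric stable operator of order $\varsigma\in(0,2)$. If $Lw=0$ weakly in $\R^d$ and $|w|\leq C(1+|x|)^\gamma$ with $\gamma<\min\{1,\varsigma\}$, then $w$ is constant \cite[Theorem 2.1]{RS}.
\item\label{R4} A continuous viscosity solution of $\Delta_pu=0$, tested only with functions of nonvanishing gradient, is a weak solution \cite{JLM}. It then satisfies $\|u\|_{C^{1,\alpha}(B_{1/2})}\leq C\|u\|_{L^\infty(B_1)}$ for some $\alpha=\alpha(d,p)>0$ \cite{To}.
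\end{enumerate}

Write $J(t)=|t|^{p-2}t$, $\delta_hu(x)=u(x+h)-u(x)$, and
\[
 \kappa=p(1-s),\qquad K(h)=\kappa|h|^{-d-sp},\qquad \eta=\eta_\infty=\frac{1-\kappa}{p-1}.
\]
We have $\kappa<1$, except that $\kappa=1$ may occur as a limit. Along a sequence $(s_k,p_k)$, the symbols $J$, $K$ and the operators below refer to the $k$-th parameters.

Call $u$ \emph{almost Lipschitz} if it is locally $C^\theta$ for every $\theta<1$. For such $u$, define the truncated operator by
\[
 \langle\LL_Ru,\varphi\rangle=-\frac12\int_{\R^d}\int_{|h|<R}J(\delta_hu)\,\delta_h\varphi\,K(h)\dd h\dd x.
\]
Almost Lipschitz test functions with compact support are admissible, by mollification. If $\phi\in C^2$, then $\LL_R\phi$ is the continuous function $\frac12\int_{|h|<R}(J(\delta_h\phi)+J(\delta_{-h}\phi))K\dd h$. Equation \eqref{eq:main} reads $\LL_Ru+\int_{|h|\geq R}J(\delta_hu)K\dd h=-\kappa f$.

\begin{lemma}\label{l:touch}
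Let $u$ be almost Lipschitz and $\LL_\rho u=g$ near $x_0$, with $g$ continuous. If $\phi\in C^2$ and $u-\phi$ attains its maximum over $\overline B_{2\rho}(x_0)$ at $x_0$, then $\LL_\rho\phi(x_0)\geq g(x_0)$.
\end{lemma}

\begin{proof}
Adding $t|x-x_0|^2$ to $\phi$, and letting $t\to0$ at the end, we may assume that the maximum is strict. We may also assume that it equals zero. Let $\psi=(u-\phi+\tau)_+$ in $B_{2\rho}(x_0)$ and $\psi=0$ elsewhere. Its support shrinks to $x_0$ as $\tau\downarrow0$. For $|h|<\rho$, whenever $\delta_h\psi\neq0$ it has the sign of $\delta_hu-\delta_h\phi$. Since $J$ is increasing, $\int(g-\LL_\rho\phi)\psi\leq0$. Divide by $\int\psi$ and let $\tau\downarrow0$.
\end{proof}

Let $E(u;x,r)=\min_\ell\|u-\ell\|_{L^\infty(B_r(x))}$, the minimum being taken over affine functions. For $0<\gamma<1$ and $1\leq R\leq\infty$ we will use the condition
\begin{equation}\label{eq:excess}
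 E(u;0,1)\leq1,\qquad E(u;x,r)\leq4\max\{r,r^{1+\gamma}\}\quad\text{whenever }B_r(x)\subset B_{10R}.
\end{equation}

\begin{lemma}\label{l:excess}
Let $u$ be continuous and satisfy \eqref{eq:excess}. Write $u=\ell+v$, where $\ell$ is a best affine approximation in $B_1$, and put $\xi=\nabla\ell$ and $N=\max\{1,|\xi|\}^{p-2}$. Then
\begin{equation}\label{eq:incr}
 |\delta_hv(x)|\leq C|h|\left(\log(2+1/|h|)+|x|^\gamma+|h|^\gamma\right)\quad\text{for }|x|,|h|\leq R.
\end{equation}
Moreover, for $|x|\leq\rho\leq R$ and $1\leq|h|\leq R$,
\begin{equation}\label{eq:far}
 |J(\delta_hu(x))-J(\delta_hu(0))|\,K(h)\leq C_\rho\,\kappa N|h|^{\gamma(p-1)-2+\kappa-d}.
\end{equation}
The constants depend on $d$, $\gamma$ and an upper bound for $p$.
\end{lemma}

\begin{proof}
If $B_r(x)\subset B_{r'}(x')$ and $r'\leq2r$, the slopes of the best approximations on the two balls differ by at most $C\max\{1,r^\gamma\}$. Put $\varrho=1+|x|+|h|$. Join $B_{|h|}(x)$ to $B_\varrho(x)$ by a dyadic chain of balls, pass to $B_{2\varrho}(0)$, and descend to $B_1$. Summing the differences of slopes gives \eqref{eq:incr}.

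In the range of \eqref{eq:far}, it follows that $|\delta_hv(x)|\leq C_\rho|h|^{1+\gamma}$ and
\[
 |\delta_hu(x)-\delta_hu(0)|=|\delta_xv(h)-\delta_xv(0)|\leq C_\rho|h|^\gamma.
\]
Now apply the mean value theorem to $J$.
\end{proof}

\begin{definition}
Let $0<\gamma<1$ and $\gamma(p-1)<2-\kappa$. A continuous function $u$ is an \emph{entire solution of growth $\gamma$} if a positive multiple of $u$ satisfies \eqref{eq:excess} with $R=\infty$, and $\LL_1u+F_1u$ is a constant distribution. Here
\[
 F_Ru(x)=\int_{|h|\geq R}\big(J(\delta_hu(x))-J(\delta_hu(0))\big)K(h)\dd h.
\]
\end{definition}

By \eqref{eq:far}, $F_Ru$ is well defined and continuous. For every $R>0$ we then have $\LL_Ru+F_Ru=c_u(R)$, where $c_u(R)$ is a constant and
\[
 c_u(R')-c_u(R)=\int_{R\leq|h|<R'}J(\delta_hu(0))K(h)\dd h.
\]
Entire solutions are preserved by dilations, by multiplication by constants, and by addition of constants. Since $(1+\eta)(p-1)=sp$, the critical rescaling
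\[
 u_R(x)=R^{-1-\eta}\big(u(Rx)-u(0)\big)
\]
satisfies the two identities on which the paper is built:
\begin{equation}\label{eq:flow}
 c_u(R)=c_{u_R}(1),\qquad R\,c_u'(R)=\kappa\int_{\Sp}J(u_R(\omega))\dd\omega.
\end{equation}

\section{Reduction to entire solutions}\label{s:reduction}

Consider continuous functions $U$ such that
\begin{equation}\label{eq:P}
 |U|\leq1\text{ in }B_3,\qquad \sup_{B_r(x)\subset B_3}\frac{E(U;x,r)}r<\infty,\qquad \LL_1U=g\text{ in }B_2,\quad\|g\|_{L^q(B_2)}\leq1.
\end{equation}
The second condition is only qualitative. It makes $U$ almost Lipschitz.

\begin{lemma}\label{l:blowup}
Let $0<\gamma<1$. Let $(s_k,p_k)$ satisfy $\sup p_k<\infty$ and $\gamma(p_k-1)\leq1-\kappa_k-d/q$. Suppose that $U_k$ solves \eqref{eq:P} and $\|U_k\|_{C^{1,\gamma}(B_1)}\to\infty$, where infinite norms are allowed. Then there are $R_k\to\infty$ and functions $u_k$ that satisfy \eqref{eq:excess} with $R=R_k$, and
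\[
 E(u_k;0,1)=1,\qquad \LL_{R_k}u_k=g_k\text{ in }B_{R_k},\qquad \|g_k\|_{L^q(B_{R_k})}\to0.
\]
If the sources of the $U_k$ are continuous, so are the $g_k$.
\end{lemma}

\begin{proof}
For $x\in B_2$ put $\rho(x)=(2-|x|)/40$, and for $\tau\geq0$ set
\[
 \Theta_\tau(U)=\sup\left\{\frac{\rho(x)^2E(U;x,r)}{\max\{\tau r,r^{1+\gamma}\}}\;:\;x\in B_2,\ 0<r\leq20\rho(x)\right\}.
\]
This is finite for $\tau>0$ and increases to $\Theta_0(U)$ as $\tau\downarrow0$. The characterization of $C^{1,\gamma}$ by affine approximation \cite[Lemma 2.4]{GJ} gives $\|U\|_{C^{1,\gamma}(B_1)}\leq C(1+\Theta_0(U))$. So there are $\tau_k>0$ with $\Theta_k:=\Theta_{\tau_k}(U_k)\to\infty$.

Choose $(x_k,r_k)$ at which the quotient is at least $\Theta_k/2$. With $\rho_k=\rho(x_k)$ and $E_k=E(U_k;x_k,r_k)$,
\begin{equation}\label{eq:Ek}
 1\geq E_k\geq\tfrac12\Theta_k\rho_k^{-2}r_k^{1+\gamma}.
\end{equation}
Since $r_k\leq1$, this gives $R_k:=\rho_k/r_k\to\infty$. Define $u_k(y)=U_k(x_k+r_ky)/E_k$. On $B_{10\rho_k}(x_k)$ we have $\rho\geq\frac34\rho_k$. The definition of $\Theta_k$ therefore yields \eqref{eq:excess}, because $2(4/3)^2<4$.

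Moving the increments with $\rho_k\leq|h|<1$ to the right-hand side, we see that $\LL_{\rho_k}U_k$ has $L^q(B_{\rho_k}(x_k))$ norm at most $C\rho_k^{-s_kp_k}$. After rescaling, \eqref{eq:Ek} and the assumption on $\gamma$ give
\[
 \|g_k\|_{L^q(B_{R_k})}\leq Cr_k^{s_kp_k-d/q}E_k^{1-p_k}\rho_k^{-s_kp_k}\leq C\Theta_k^{1-p_k}\rho_k^{2(p_k-1)-s_kp_k}\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:stability}
Let $(s_k,p_k)\to(s,p)$ with $0<\kappa\leq1$, and let $0<\gamma<1$ satisfy $\gamma(p-1)<2-\kappa$. Suppose that $u_k$ satisfies \eqref{eq:excess} with $R=R_k\to\infty$, where $R_k=\infty$ is allowed, and that $E(u_k;0,1)=1$. Suppose also that
\begin{equation}\label{eq:approx}
 \LL_1u_k+\int_{1\leq|h|<R_k}\big(J(\delta_hu_k(x))-J(\delta_hu_k(0))\big)K\dd h=c_k+g_k\quad\text{in }B_{R_k},
\end{equation}
with $c_k\in\R$ and $g_k\to0$ in $L^1_{\rm loc}$. Then $p>2$, and for the parameters $(s,p)$ there is an entire solution $u$ of growth $\gamma$ that satisfies \eqref{eq:excess} with $R=\infty$ and $E(u;0,1)=1$.
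\end{lemma}

\begin{proof}
Let $v_k,\xi_k,N_k$ be as in Lemma \ref{l:excess}. Along a subsequence, $v_k\to v$ locally uniformly. The limit satisfies \eqref{eq:excess} with $R=\infty$, and $E(v;0,1)=1$.

Suppose first that $|\xi_k|\to\infty$, with $\xi_k/|\xi_k|\to e$. For $e\cdot h\neq0$,
\[
 N_k^{-1}\big(J(\xi_k\cdot h+\delta_hv_k)-J(\xi_k\cdot h)\big)\to(p-1)|e\cdot h|^{p-2}\delta_hv.
\]
Divide \eqref{eq:approx} by $N_k$ and use $\LL_1(\xi_k\cdot x)=0$. Since $\kappa>0$, the bounds \eqref{eq:incr} and \eqref{eq:far} allow dominated convergence. The left-hand side converges in distributions, so $c_k/N_k$ converges too. Thus $v$ solves, modulo a constant, the linear equation with kernel $|e\cdot h|^{p-2}K(h)$. This kernel defines a nondegenerate stable operator $L$ of order $2-\kappa\geq1$.

Taking a difference of the equation removes the constant, so $L(\delta_zv)=0$ for every $z\in\R^d$. By \eqref{eq:incr} and \ref{R3}, each $\delta_zv$ is constant. Hence $v$ is affine, which contradicts $E(v;0,1)=1$.

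We may therefore assume $\xi_k\to\xi$. The same dominated convergence shows that $u=\xi\cdot x+v$ is an entire solution. If $p=2$, its equation is linear, and the previous paragraph again gives a contradiction.
\end{proof}

\begin{lemma}\label{l:reduction}
Assume \eqref{eq:range}. If the sharp estimate fails, then $p>2$ and there is an entire solution $u$ of growth $\eta$ with $E(u;0,1)=1$ that satisfies \eqref{eq:excess} with $\gamma=\eta$ and $R=\infty$.
\end{lemma}

\begin{proof}
Let $u$ solve \eqref{eq:main}, and let $A\in(0,\infty)$ be the quantity in parentheses in \eqref{eq:sharp}. By \ref{R1}, for $x_0\in B_1$ the function $u(x_0+y/8)/(CA)$ solves \eqref{eq:P}, with $C=C(d,s,p,q)$. A uniform $C^{1,\eta_q}(B_1)$ bound for \eqref{eq:P} would give \eqref{eq:sharp} by covering. So no such bound exists.

Apply Lemma \ref{l:blowup} with fixed parameters and $\gamma=\eta_q$. The resulting functions satisfy \eqref{eq:approx} with $c_k=-\int_{1\leq|h|<R_k}J(\delta_hu_k(0))K\dd h$. Lemma \ref{l:stability} and the inequality $\eta_q\leq\eta$ finish the proof.
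\end{proof}

\section{Entire solutions for $s$ close to $1$}\label{s:limit}

Fix $p_*\geq2$. In this section $(s,p)$ lies in a small neighborhood of $(1,p_*)$, with $s<1$ and $p\geq2$. The neighborhood and all constants depend only on $d$ and $p_*$. Fix
\[
 0<\gamma_*<\min\{\alpha(d,p_*),\,1/(2p_*)\},
\]
with $\alpha(d,p_*)\leq1$ as in \ref{R4}. We may assume $\gamma_*(p-1)\leq1/2$ and $\kappa\leq1/4$. We will use repeatedly that, as $\kappa\to0$, the measure $\kappa|h|^{\kappa-d}\dd h$ on $B_\rho$ concentrates at $|h|=0$ and its angular part tends to the surface measure of $\Sp$.

\begin{lemma}\label{l:uniform}
If $U$ solves \eqref{eq:P} with $q=\infty$ and $g$ continuous, then $\|U\|_{C^{1,\gamma_*}(B_1)}\leq C$.
\end{lemma}

\begin{proof}
Otherwise Lemma \ref{l:blowup} applies along some sequence $(s_k,p_k)\to(1,p_*)$. Take $v_k,\xi_k,N_k$ from Lemma \ref{l:excess}. We may assume that $v_k\to v$ locally uniformly, where $v$ is not affine and $|v|\leq C(1+|x|)^{1+\gamma_*}$. We may also assume that either $\xi_k\to\xi$, or $|\xi_k|\to\infty$ and $\xi_k/|\xi_k|\to e$. For fixed $\rho>0$,
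\[
 \LL_\rho u_k=g_k-\int_{\rho\leq|h|<R_k}\big(J(\delta_hu_k)-J(\xi_k\cdot h)\big)K\dd h.
\]
By \eqref{eq:incr}, the last integral is locally bounded by $CN_k\kappa_k\int_\rho^\infty r^{\gamma_*(p_k-1)+\kappa_k-2}\dd r$. So $\LL_\rho u_k=o(N_k)$ locally uniformly.

Let $\phi$ be smooth, and let $v-\phi$ have a strict maximum over $\overline B_{3\rho}(x_0)$ at $x_0$. Then $v_k-\phi$ has a maximum at points $x_k\to x_0$. For $\phi_k=\xi_k\cdot x+\phi$, Lemma \ref{l:touch} gives $\LL_\rho\phi_k(x_k)\geq o(N_k)$. Writing $\omega=h/|h|$, Taylor's formula shows that $\LL_\rho\phi_k(x_k)$ equals
\[
 \frac{p_k-1}2\int_{|h|<\rho}\int_0^1|\nabla\phi_k(x_k)\cdot\omega+O(|h|)|^{p_k-2}\dd t\,\big(D^2\phi(x_k)\omega\cdot\omega+O(|h|)\big)\kappa_k|h|^{\kappa_k-d}\dd h.
\]
Let $\zeta=\xi+\nabla\phi(x_0)$ in the first case and $\zeta=e$ in the second. If $\zeta\neq0$, we divide by $N_k$ and obtain in the limit
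\[
 \int_{\Sp}|\zeta\cdot\omega|^{p_*-2}D^2\phi(x_0)\omega\cdot\omega\dd\omega\geq0.
\]
This integral is a positive multiple of $\Delta\phi+(p_*-2)|\zeta|^{-2}D^2\phi\,\zeta\cdot\zeta$ at $x_0$. Minima are treated in the same way.

Thus either $\xi\cdot x+v$ is $p_*$-harmonic, by \ref{R4}, or $v$ solves a linear elliptic equation with constant coefficients. In both cases, interior estimates on large balls and the choice of $\gamma_*$ force $v$ to be affine. This is a contradiction.
\end{proof}

Let $\mathcal S_{s,p}$ be the set of entire solutions of growth $\eta$ such that
\[
 u(0)=0,\qquad \|u\|_{L^\infty(B_R)}\leq2R^{1+\eta}\quad\text{for all }R\geq1.
\]
If $u\in\mathcal S_{s,p}$ and $R\geq1$, then $u_R\in\mathcal S_{s,p}$. Put $\lambda_p=\frac12\int_{\Sp}|\omega_1|^p\dd\omega$.

\begin{lemma}\label{l:compact}
For $u\in\mathcal S_{s,p}$ and $R\geq1$,
\begin{equation}\label{eq:bounds}
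 |c_u(R)|+\|u_R\|_{C^{1,\gamma_*}(B_1)}\leq C.
\end{equation}
If $(s_k,p_k)\to(1,p_*)$ and $u_k\in\mathcal S_{s_k,p_k}$, then along a subsequence $u_k\to u$ in $C^1_{\rm loc}(\R^d)$ and $c_{u_k}(1)\to c$. The limit satisfies
\begin{equation}\label{eq:limit}
 \lambda_{p_*}\Delta_{p_*}u=c\quad\text{in }\R^d,\qquad |u(x)|\leq2(1+|x|)^{p_*'}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, it suffices to prove \eqref{eq:bounds} for $R=1$. For $|x|\leq\rho$, write
\[
 F_1u(x)=\lim_{T\to\infty}\Big(\int_{1\leq|y-x|<T}J(u(y)-u(x))K(y-x)\dd y-\int_{1\leq|y|<T}J(u(y))K(y)\dd y\Big).
\]
The region $|y|\leq2\rho+1$ contributes $O(\kappa)$. Outside it, the two integrands differ by at most $C_\rho\kappa|y|^{-d-1}$. The mismatch of the domains near $|y|=T$ contributes $O(1/T)$. Hence $|F_1u|\leq C_\rho\kappa$ in $B_\rho$.

The function $u-3|x|^2$ attains its global maximum in $B_1$. Lemma \ref{l:touch} then gives $c_u(1)\leq C$, and the same argument for $-u$ gives $c_u(1)\geq-C$. Now Lemma \ref{l:uniform}, applied to $u/C$, proves \eqref{eq:bounds}.

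Compactness in $C^1_{\rm loc}$ follows from \eqref{eq:bounds}. Along a convergent subsequence, $F_1u_k\to0$ locally uniformly and
\[
 \langle\LL_1u_k,\varphi\rangle\to-\frac12\int_{\R^d}\int_{\Sp}J(\nabla u\cdot\omega)\,\nabla\varphi\cdot\omega\dd\omega\dd x=\lambda_{p_*}\langle\Delta_{p_*}u,\varphi\rangle.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:normalize}
If there is a nonaffine entire solution of growth $\eta$, then there is $u\in\mathcal S_{s,p}$ with $\|u\|_{L^\infty(B_1)}=1$ and $|\nabla u(0)|\leq\kappa$.
\end{lemma}

\begin{proof}
Let $w$ be the given solution, with $w(0)=0$, and put $M(R)=\|w\|_{L^\infty(B_R)}$. By Lemma \ref{l:excess}, a multiple of $w$ lies in $\mathcal S_{s,p}$, so $w\in C^1$. If $M(R)\leq C_0R$ for all $R\geq1$, then \eqref{eq:bounds} for $w(Rx)/(C_0R)$ gives $[\nabla w]_{C^{0,\gamma_*}(B_R)}\leq CC_0R^{-\gamma_*}$. This would make $w$ affine. So there is $R_0\geq1$ with $M(R_0)/R_0>2|\nabla w(0)|/\kappa$.

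Choose $R\geq R_0$ at which $M(R)R^{-1-\eta}$ is at least half of its supremum over $[R_0,\infty)$. Then $M(R)/R\geq M(R_0)/(2R_0)$, and $u(x)=w(Rx)/M(R)$ has the required properties.
\end{proof}

The bound $|\nabla u(0)|\leq\kappa$ is inherited by $u_R$ for $R\geq1$. Every limit of such functions in Lemma \ref{l:compact} therefore satisfies $u(0)=0$ and $\nabla u(0)=0$.

\section{\texorpdfstring{$C^{sp'}$}{Csp'} in the plane}\label{s:plane}

Let $d=2$, $p>2$ and $\alpha=1/(p-1)\in(0,1)$. We first prove Theorem \ref{t:convex}. For a solution of $\Delta_pu=1$, put $\sigma=|\nabla u|^{p-2}\nabla u$. Where $\sigma\neq0$, the solution is smooth and
\[
 M:=D\sigma=A\,D^2u,\qquad \tr M=1,\qquad A=|\nabla u|^{p-2}\big(I+(p-2)\nu\otimes\nu\big),\quad\nu=\frac{\sigma}{|\sigma|}.
\]
Let $\Omega^-$ be the set where $\sigma\neq0$ and $\det M<0$. On $\Omega^-$, define $z\in\R^2\setminus\{0\}$ and $(a,b)\in\R^2\setminus\{0\}$ by
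\begin{equation}\label{eq:ab}
 Mz=\sigma,\qquad \sigma=az+bz^\perp,
\end{equation}
where $\perp$ denotes rotation by $\pi/2$. We use the notation
\[
 (a,b)=\rho(\cos\psi,\sin\psi),\qquad D=a-a^2-b^2,\qquad Q=\alpha a^2+b^2.
\]
Since $\tr M=1$, we have $Mz^\perp=\mu z+(1-a)z^\perp$ for some $\mu$. The matrix $A^{-1}$ is a multiple of $I-(1-\alpha)\nu\otimes\nu$. So the symmetry of $A^{-1}M$ is equivalent to
\[
 \alpha b=\mu-(1-\alpha)\frac{a\,(a\mu+b(1-a))}{\rho^2}.
\]
Solving for $\mu$ gives
\begin{equation}\label{eq:mu}
 \mu=b\Big(1+(1-\alpha)\frac DQ\Big),\qquad \det M=\frac{\alpha\rho^2D}Q.
\end{equation}
Thus $(a,b)$ lies in $\mathcal O=\{D<0\}$, the complement of the closed disk with center $(\frac12,0)$ and radius $\frac12$. Conversely, $\nabla u$ and $(a,b)$ determine $z$ and $M$ smoothly. Hence, for fixed $\nabla u\neq0$, the map $D^2u\mapsto(a,b)$ is a diffeomorphism from $\{H=H^T:\tr(AH)=1,\ \det H<0\}$ onto $\mathcal O$.

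Next consider a homogeneous field $\sigma_*(y)=a(\theta)y+b(\theta)y^\perp$, where $\theta$ is the polar angle of $y$. It satisfies $D\sigma_*\,y=\sigma_*$ and $D\sigma_*\,y^\perp=(a'-b)y+(a+b')y^\perp$. By \eqref{eq:mu}, it is locally the flux of a solution of $\Delta_pU=1$ if and only if
\begin{equation}\label{eq:ode}
 a'=b\Big(2+(1-\alpha)\frac DQ\Big),\qquad b'=1-2a.
\end{equation}
For this solution, \eqref{eq:ab} gives $z=y$ and returns the pair $(a(\theta),b(\theta))$.

\begin{lemma}\label{l:ode}
Every orbit of \eqref{eq:ode} in $\mathcal O$ is periodic, with minimal period in $(\pi,2\pi)$. There is a smooth first integral $\Phi:\mathcal O\to(0,\infty)$ with $\nabla\Phi\neq0$. It is bounded on bounded sets, and $\Phi^{-1}([t_1,t_2])$ is compact whenever $0<t_1<t_2$.
\end{lemma}

\begin{proof}
From \eqref{eq:ode} we compute
\[
 (\log|D|)'=(1-\alpha)\frac{b(1-2a)}Q,\qquad (\log\rho)'=\frac{b\,(1-(1-\alpha)a)}Q,\qquad \psi'=-1+\frac{\alpha D}Q<-1.
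\]
Let $\mathcal I=|D|\rho^{\alpha-1}=(\rho-\cos\psi)\rho^\alpha$. Then $(\log\mathcal I)'=-(1-\alpha^2)ab/Q$, which is bounded. The sets $\{t_1\leq\mathcal I\leq t_2\}$ are compact in $\mathcal O$, so solutions exist for all $\theta$.

Since $\psi'<-1$, each orbit meets both components of $\mathcal O\cap\{b=0\}$. The system is invariant under $(a,b,\theta)\mapsto(a,-b,-\theta)$. Hence the orbit closes when $\psi$ has decreased by $2\pi$, and its minimal period satisfies $T<2\pi$.

The orbit avoids the closed disk, so it also winds once clockwise around $(\frac12,0)$. The polar angle about this point has derivative
\[
 -2+\frac{(1-\alpha)\,b^2|D|}{Q\,\big((a-\frac12)^2+b^2\big)}\geq-2,
\]
with strict inequality when $b\neq0$. Integrating over one period gives $T>\pi$.

Define $\Phi$ as the value of $\mathcal I$ at the point where the orbit meets $\{b=0,\ a>1\}$. The flow is transversal to this half-line, and on it $\mathcal I=(a-1)a^\alpha$ has positive derivative. So $\Phi$ is smooth and $\nabla\Phi\neq0$. Finally $C^{-1}\mathcal I\leq\Phi\leq C\mathcal I$, which gives the remaining assertions.
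\end{proof}

\begin{lemma}\label{l:strong}
Let $\Delta_pu=1$, and put $W=\Phi(a,b)$ in $\Omega^-$. If $W$ has a local maximum at a point of $\Omega^-$, then $x-z(x)$ is constant near that point.
\end{lemma}

\begin{proof}
Write $W=\mathcal W(\nabla u,D^2u)$, where $\mathcal W$ is smooth. Fix $x_0\in\Omega^-$. Let $U$ be the local homogeneous solution centered at $x_0-z(x_0)$ whose pair $(a,b)$ at $x_0$ is that of $u$. Then $u$ and $U$ have the same gradient and Hessian at $x_0$. The function $\mathcal W(\nabla U,D^2U)$ is constant, because $\Phi$ is a first integral.

Let $T=D^3(u-U)(x_0)$, and let $P$ be the derivative of $\mathcal W$ with respect to the Hessian at $x_0$. Differentiating the two equations and the two functions $\mathcal W$, and subtracting, we find
\begin{equation}\label{eq:T}
 A^{ij}T_{ijk}=0,\qquad P^{ij}T_{ijk}=\partial_kW(x_0).
\end{equation}
The matrix $P$ is not a multiple of $A$, since $\nabla\Phi\neq0$ and $D^2u\mapsto(a,b)$ is a diffeomorphism on the constraint set. Choose coordinates in which $A=I$ and $P$ is diagonal, with distinct eigenvalues. Then \eqref{eq:T} determines $T_{11k}$ and $T_{22k}$. In two dimensions these are all the components of $T$. Hence $|T|\leq C|\nabla W(x_0)|$.

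Differentiating the two equations twice gives $A^{ij}\partial_{ij}D^2(u-U)(x_0)=O(|T|)$. By the chain rule,
\[
 A^{ij}\partial_{ij}W(x_0)=A^{ij}\partial_{ij}\big(W-\mathcal W(\nabla U,D^2U)\big)(x_0)=O(|T|).
\]
All constants are locally uniform in $x_0$. Thus $|A^{ij}\partial_{ij}W|\leq C|\nabla W|$ locally in $\Omega^-$, and Hopf's strong maximum principle makes $W$ constant near a local maximum.

At every point of this neighborhood we then have $T=0$. The derivative of $x-z(x)$ depends only on the derivatives of the solution of orders one to three, and it vanishes for $U$. So it vanishes for $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:convex}]
Applying \ref{R2} to $R^{-p'}u(Rx)$ and letting $R\to\infty$ shows that $\Lambda:=[\nabla u]_{C^{0,\alpha}(\R^2)}$ is finite. Let $\mathcal F$ be the family of all entire solutions of $\Delta_pw=1$ with $[\nabla w]_{C^{0,\alpha}(\R^2)}\leq\Lambda$. It is invariant under $w\mapsto t^{-p'}(w(x_0+t\,\cdot)-w(x_0))$, and this map preserves $M$ and $(a,b)$.

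With this map, any noncritical point can be moved to the origin and normalized by $w(0)=0$ and $|\nabla w(0)|=1$. The gradient then stays within $1/2$ of $\nabla w(0)$ on a ball of fixed radius. Schauder estimates bound all derivatives of $w$ on a smaller ball. In particular, $|(a,b)|=|Mz|/|z|$ is bounded uniformly over $\mathcal F$.

Suppose that $\Omega^-\neq\emptyset$ for $u$. The supremum $W^*$ of $W$, over all members of $\mathcal F$ and all points, is then positive and finite. Take a maximizing sequence normalized as above. A subsequence converges in $C^1_{\rm loc}$, and smoothly near the origin, to some $w\in\mathcal F$. By Lemma \ref{l:ode}, the pairs $(a,b)$ at the origin stay in a compact subset of $\mathcal O$. By \eqref{eq:mu}, the origin belongs to the set $\Omega^-$ of $w$, and $W(0)=W^*$.

Put $x_*=-z(0)$, and use polar coordinates centered at $x_*$. Let $(a(\theta),b(\theta))$, $\theta\in\R$, be the solution of \eqref{eq:ode} that matches $w$ at the origin, and let $\sigma_*$ be the associated field. Travel along the circle through the origin centered at $x_*$. Consider the set of $\theta\in\R$ at which $\sigma$ and $D\sigma$ agree with $\sigma_*$ and $D\sigma_*$.

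This set is closed, because $\sigma_*\neq0$ and $w$ is smooth near noncritical points. It is also open. Indeed, at any of its points we have $W=W^*$ and $z=x-x_*$. By Lemma \ref{l:strong}, $D\sigma\,(x-x_*)=\sigma$ nearby. So $\sigma$ is locally homogeneous about $x_*$, and it equals $\sigma_*$ by uniqueness for \eqref{eq:ode}. The set is therefore all of $\R$, and $(a,b)$ is $2\pi$-periodic. This is impossible, since the minimal period lies in $(\pi,2\pi)$.

Hence $\det D^2u\geq0$ wherever $\nabla u\neq0$. Since $\tr(AD^2u)=1$, we get $D^2u\geq0$ there. Along any line, the derivative of $u$ is thus continuous, and it is nondecreasing on each interval where it does not vanish. It is therefore nondecreasing, and $u$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
Suppose that the sharp estimate fails along a sequence $(s_k,p_k,q_k)$ with $s_k\to1$ and $p_k\to p\in[2,p_1]$. By Theorem \ref{t:near2}, which is proved independently in the next section, $p>2$. Lemmas \ref{l:reduction} and \ref{l:normalize} give $u_k\in\mathcal S_{s_k,p_k}$ with $\|u_k\|_{L^\infty(B_1)}=1$ and $|\nabla u_k(0)|\leq\kappa_k$. Write $c_k=c_{u_k}$.

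A subsequence converges to a nonaffine solution of \eqref{eq:limit}. By the second part of \ref{R2}, an entire $p$-harmonic function with growth $O(|x|^{p'})$ is affine, so $c\neq0$. Changing signs if necessary, we have $c_k(1)\geq c_0>0$.

We claim that there is $\delta>0$ such that, for all large $k$,
\begin{equation}\label{eq:sign}
 R\geq1\ \text{ and }\ c_k(R)\geq c_0\quad\Longrightarrow\quad\int_{\mathbb S^1}J\big((u_k)_R\big)\dd\omega\geq\delta.
\end{equation}
If not, Lemma \ref{l:compact} applied to suitable rescalings $(u_k)_{R_k}$ produces a solution $w$ of \eqref{eq:limit} with $c\geq c_0$. It satisfies $w(0)=0$, $\nabla w(0)=0$ and $\int_{\mathbb S^1}J(w)\leq0$. By Theorem \ref{t:convex}, $w$ is convex, so $w\geq0$. Then $w=0$ on $\mathbb S^1$, and by convexity $w=0$ in $B_1$. This contradicts $c>0$.

Fix a large $k$. By \eqref{eq:flow} and \eqref{eq:sign}, $c_k(R)\geq c_0+\delta\kappa_k\log R$ for all $R\geq1$. This contradicts \eqref{eq:bounds}.
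\end{proof}

\section{\texorpdfstring{$C^{sp'}$}{Csp'} for $p$ close to $2$}\label{s:near2}

We now use Section \ref{s:limit} with $p_*=2$, and we write $\eps=p-2>0$. For a symmetric matrix $H$, let $\mathring H$ be its trace-free part and $|H|$ its Frobenius norm. Similarly, $\mathring D^2$ denotes the trace-free Hessian.

Let $\LL^0$ be the linear operator with kernel $K^0(h)=\kappa|h|^{-d-2+\kappa}$. Fix a nonzero, radial, radially nonincreasing $\chi\in C_c^\infty(B_1)$, and set
\[
 \Gamma(x)=-\int_0^1\LL^0\chi(tx)\,t^{d-1}\dd t,\qquad\text{so that}\qquad-\dv(x\Gamma)=\LL^0\chi.
\]
Since $\LL^0\chi$ is radial with zero integral, we also have $\Gamma(x)=\int_1^\infty\LL^0\chi(tx)t^{d-1}\dd t$ for $x\neq0$. It follows that
\begin{equation}\label{eq:decay}
 |D^2\LL^0\chi|+|D^2\Gamma|\leq C\kappa|x|^{-d-4+\kappa}\quad\text{for }|x|\geq2.
\end{equation}
As $\kappa\to0$, $\LL^0\chi\to\lambda_2\Delta\chi$ and $\Gamma\to-\lambda_2\chi'(|x|)/|x|$ in $C^2_{\rm loc}$. Let $m>0$ be the integral of the latter function.

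For $u\in\mathcal S_{s,p}$ and $R\geq1$, define the trace-free matrix
\[
 Y_u(R)=\int_{\R^d}u_R\,\mathring D^2\Gamma\dd x.
\]
It is bounded uniformly in $R$, by \eqref{eq:decay}. Moving the dilation onto $\Gamma$ and differentiating, we obtain
\begin{equation}\label{eq:Yflow}
 R\,Y_u'(R)=(1-\eta)Y_u(R)+\int_{\R^d}u_R\,\mathring D^2\LL^0\chi\dd x,\qquad 1-\eta=\frac{\eps+\kappa}{p-1}.
\end{equation}
For symmetric $H$ and trace-free symmetric $G$, put $\varphi_G=G:D^2\chi$ and
\[
 I(H,G)=\lambda_2\int_{\R^d}\log|Hx|\;Hx\cdot\nabla\varphi_G\dd x.
\]
Because $\int\varphi_G=0$, we have $\int Hx\cdot\nabla\varphi_G=0$. So $I$ is continuous, linear in $G$, and positively homogeneous of degree one in $H$.

\begin{lemma}\label{l:variation}
Let $(s_k,p_k)\to(1,2)$ and $u_k\in\mathcal S_{s_k,p_k}$. Suppose that $u_k\to\frac12Hx\cdot x$ in $C^1_{\rm loc}$, and let $G_k\to G$ be trace-free symmetric matrices. Then
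\[
 c_{u_k}(1)\to\lambda_2\tr H,\qquad Y_{u_k}(1)\to m\mathring H,\qquad \frac1{\eps_k}\int u_k\,\LL^0\varphi_{G_k}\dd x\to I(H,G).
\]
\end{lemma}

\begin{proof}
The first two limits follow from Lemma \ref{l:compact} and \eqref{eq:decay}. For the third, drop the index $k$ and write $\varphi=\varphi_G$. With $S(x,h)=\delta_hu(x)/|h|$ and $\beta(t)=t(|t|^\eps-1)/\eps$,
\[
 J(\delta_hu)K=\delta_hu\,K^0+\eps\,\beta(S)\,\kappa|h|^{\kappa-d-1}.
\]
Insert this in the identity $\langle\LL_1u+F_1u,\varphi\rangle=0$, which holds because $\int\varphi=0$. The linear part equals $\int u\,\LL^0\varphi$. To see this, truncate at $|h|=T$ and use the symmetry of $K^0$; the error is $O(T^{\eta+\kappa-2})$, which tends to zero.

By \eqref{eq:bounds}, $|\nabla u|\leq C(1+|x|)$. So for $x\in B_1$ and $|h|\geq1$ we have $|S|\leq C|h|$ and $|S(x,h)-S(0,h)|\leq C$. For small $\eps$, also $|\beta'(t)|\leq C(|t|^{1/2}+|\log|t||)$. Hence $|\beta(S(x,h))-\beta(S(0,h))|\leq C|h|^{1/2}$, and
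\[
 \frac1\eps\int u\,\LL^0\varphi\dd x=\frac12\int_{\R^d}\int_{|h|<1}\beta(S)\frac{\delta_h\varphi}{|h|}\,\kappa|h|^{\kappa-d}\dd h\dd x+O(\kappa).
\]
Along the sequence, $\beta(t)\to t\log|t|$ locally uniformly. Moreover,
\[
 \frac12\int_{\Sp}(\zeta\cdot\omega)\log|\zeta\cdot\omega|\;\omega\dd\omega=(\lambda_2\log|\zeta|+C_d)\,\zeta\qquad\text{for }\zeta\in\R^d.
\]
We take $\zeta=Hx$ and use $\int Hx\cdot\nabla\varphi_G=0$ to conclude.
\end{proof}

For trace-free $H$, the next inequality is a form of the uniform gap of Lee and Lee \cite{LL}, who also found the best constant. We include a short proof of what we need.

\begin{lemma}\label{l:gap}
There are $\theta,\delta>0$, depending only on $d$, such that
$I(H,\mathring H)\geq-(1-\theta)\,m|\mathring H|^2$ whenever $|\tr H|\leq\delta|\mathring H|$.
\end{lemma}

\begin{proof}
By homogeneity, continuity and compactness, it suffices to prove $I(H,H)>-m|H|^2$ for trace-free $H\neq0$. In that case $\dv(Hx\log|Hx|)$ is the bounded function $f(x)=H^3x\cdot x/|Hx|^2$, as one sees by regularizing the logarithm. Also $\varphi_H=(\chi''-\chi'/r)\,H\omega\cdot\omega$, where $x=r\omega$. Since
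\[
 \int_0^\infty(\chi''-\chi'/r)\,r^{d-1}\dd r=-d\int_0^\infty\chi'\,r^{d-2}\dd r,
\]
we obtain $I(H,H)=-m\,\mathbb E[f(X)\,HX\cdot X]$, where $X$ is a standard Gaussian vector.

The flow $e^{tH}$ preserves volume. Differentiating the density of $e^{tH}X$ gives
\[
 \mathbb E[f(X)\,HX\cdot X]=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\mathbb E f(e^{tH}X)=2\,\mathbb E\,V(X).
\]
Here $V(x)$ is the variance of the eigenvalues $\mu_i$ of $H$ under the weights $\mu_i^2x_i^2/|Hx|^2$, in an orthonormal eigenbasis. The mean under these weights is $f(x)$. Thus
\[
 V\leq\tfrac14(\mu_{\max}-\mu_{\min})^2\leq\tfrac12|H|^2.
\]
The first inequality is strict unless $f=(\mu_{\max}+\mu_{\min})/2$. This happens only on a null set, because $f$ is a nonconstant rational function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:near2}]
Suppose that the sharp estimate fails along a sequence $(s_k,p_k,q_k)$ with $p_k\to2$. We may assume $\kappa_k\to\kappa\in[0,1]$. By Lemma \ref{l:reduction}, $p_k>2$, and there are normalized entire solutions of growth at most $1-\kappa_k$. If $\kappa>0$, Lemma \ref{l:stability} applies with $\gamma=1-\kappa/2$. It says that the limit of $p_k$ exceeds $2$, a contradiction. Hence $(s_k,p_k)\to(1,2)$.

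Take $u_k\in\mathcal S_{s_k,p_k}$ from Lemma \ref{l:normalize}. Write $c_k=c_{u_k}$ and $Y_k=Y_{u_k}$, and set
\[
 \Lambda_k(R)=\max\Big\{\frac{|c_k(R)|}{\lambda_2},\ \frac{\delta\,|Y_k(R)|}m\Big\},\qquad R\geq1,
\]
with $\delta$ from Lemma \ref{l:gap}. The functions $\Lambda_k$ are uniformly bounded.

For any $R_k\geq1$, a subsequence of $(u_k)_{R_k}$ converges to a solution of \eqref{eq:limit} with $p_*=2$. This limit has constant Laplacian and at most quadratic growth, and it vanishes to first order at the origin. So it equals $\frac12Hx\cdot x$ for some $H$, and by Lemma \ref{l:variation},
\[
 \Lambda_k(R_k)\to\max\{|\tr H|,\ \delta|\mathring H|\}.
\]
For $R_k=1$ the limit is not zero. Passing to a subsequence, we may assume $\Lambda_k(1)\geq c_0>0$.

We claim the following for all large $k$. If $R\geq1$ and $\Lambda_k(R)\geq c_0$, then each term that realizes the maximum in $\Lambda_k(R)$ has logarithmic derivative at least $\kappa_k/2$ with respect to $\log R$. Suppose that this fails at radii $R_k$, and let $H$ be the corresponding limit.

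If the first term realizes the maximum along a subsequence, then $\tr H\neq0$. By \eqref{eq:flow},
\[
 \frac{R_kc_k'(R_k)}{\kappa_k\,c_k(R_k)}\to\frac{\frac12\int_{\Sp}H\omega\cdot\omega\dd\omega}{\lambda_2\tr H}=1,
\]
which is a contradiction.

If the second term realizes the maximum, then $\mathring H\neq0$ and $|\tr H|\leq\delta|\mathring H|$. Pair \eqref{eq:Yflow} with $G_k=Y_k(R_k)/|Y_k(R_k)|$, which tends to $\mathring H/|\mathring H|$. Lemmas \ref{l:variation} and \ref{l:gap} give, for large $k$,
\[
 \frac{R_k\,|Y_k|'(R_k)}{|Y_k(R_k)|}\geq\frac{\eps_k+\kappa_k}{p_k-1}-\eps_k\big(1-\theta+o(1)\big)\geq\frac{\kappa_k}2.
\]
This is again a contradiction, and the claim is proved.

Fix a large $k$. The claim implies $\Lambda_k(R)\geq c_0R^{\kappa_k/2}$ for all $R\geq1$, which is incompatible with the boundedness of $\Lambda_k$.
\end{proof}

\end{document}
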